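\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{Approximation of stationary solutions of Gaussian driven SDEs:\\ the optimal growth of the drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider empirical measures of Euler schemes for $dX_t=b(X_t)dt+dZ_t$, where $Z$ is a continuous Gaussian process with stationary ergodic increments. Cohen and Panloup proved that they approximate stationary solutions when $b$ is Lipschitz and mean-reverting. We obtain this conclusion, for a projected scheme, under a condition that compares $b$ with the predictable part of $Z$ and allows superlinear drifts. Suppose that $\la x,b(x)\ra\le\beta-\alpha|x|^2$ and that $Z$ is a fractional Brownian motion of index $H\neq1/2$ in dimension $d\ge2$. Then the conclusion holds for all drifts of order $|x|^m$ if and only if $m<(2-H)/(1-H)$. At the critical exponent we construct a smooth drift for which no adapted stationary solution exists. Finally, we show that bounds depending only on $\alpha$, $\beta$ and the noise exist exactly when $Z$ is a quasimartingale.
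\end{abstract}

\noindent\textit{AMS classification}: 60G10, 60G15, 60G22, 60H35.

\section{Introduction}

For a diffusion, one inequality on the drift is usually enough to produce a stationary regime. The proof rests on It\^o's formula, which is lost when the noise has memory. In this paper we ask how much of the result survives for the $\R^d$-valued equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dZ_t,
\end{equation}
where $Z$ is a continuous centered Gaussian process with stationary increments. The model assumption is
\begin{equation}\label{lyap}
\la x,b(x)\ra\le\beta-\alpha|x|^2,\qquad\alpha>0.
\end{equation}
When $Z$ is a Brownian motion, \eqref{lyap} suffices, however large $b$ may be.

Cohen and Panloup \cite[Theorem 1]{CP} build stationary solutions of \eqref{sde} from the occupation measures of an Euler scheme. For a fixed step they assume \eqref{lyap}, linear growth of $b$, and bounds on the second derivative of the variance of $Z$. To let the step tend to zero, they assume that $b$ is Lipschitz and satisfies a two-point version of \eqref{lyap}. The later work \cite{CPT}, on multiplicative fractional noise, needs only a one-point Lyapunov inequality, but it keeps linear growth, as does \cite{HO}. Drifts of polynomial growth are treated in \cite{Hai,PR} under two-point conditions, which bound $\la x-y,b(x)-b(y)\ra$ from above. See also \cite{DHL} for superlinear dissipation combined with a singular drift, and \cite{PP} for rates of convergence of occupation measures. Pathwise non-explosion criteria that separate the radial and tangential parts of $b$ are given in \cite{LY}. To our knowledge, the growth that is compatible with stationarity under \eqref{lyap} has not been determined.

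The obstruction is the following. Inequality \eqref{lyap} does not restrict the tangential part of $b$. If this part has size $\lambda|x|$, it can turn the solution around the origin in a time $1/\lambda$. It can therefore point the solution in the direction in which the noise is expected to move, and the noise then pushes the solution outwards at a speed $G(\lambda)$ that measures its predictability. Theorem \ref{main} shows that the conclusions of \cite{CP} hold when the radial drift beats $G(\lambda)$ and the spreading of the noise. Theorem \ref{sharp} shows that the obstruction is real: for fractional Brownian motion with $H\ne1/2$, a smooth planar drift attains the speed $G(\lambda)$ up to a constant. Theorem \ref{quasi} identifies the noises for which the growth of $b$ plays no role in a priori bounds.

Several tools come from elsewhere. We approximate $Z$ by a martingale following Kurtz \cite{Kur}. Since the explicit scheme diverges for superlinear drifts \cite{HJK}, we project it on a large ball, as in \cite{BIK}. The drift of Theorem \ref{sharp} is a ratchet in the sense of \cite{Rei}, and it exploits the correlations behind the arbitrage of \cite{Rog}. Theorem \ref{quasi} is in the spirit of the Bichteler--Dellacherie theorem.

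Section \ref{s:frame} contains the assumptions and the results. Theorem \ref{main} is proved in Section \ref{s:fixed} for a fixed step and in Section \ref{s:zero} for a vanishing step. Sections \ref{s:sharp} and \ref{s:quasi} are devoted to Theorems \ref{sharp} and \ref{quasi}. A Gaussian estimate is postponed to the Appendix.

\section{Framework and main results}\label{s:frame}

We write $\|\cdot\|_2$ for the $L^2(\PP)$ norm and $\|\cdot\|_\infty$ for the supremum norm. The shift on paths is $\theta_tz=z_{t+\cdot}-z_t$. The tangential part of the drift is $b^\perp(x)=b(x)-|x|^{-2}\la x,b(x)\ra x$. The letters $C,c$ denote positive constants whose values may vary.

\medskip\noindent$\mathbf{(A_1)}$ The process $(Z_t)_{t\in\R}$ is continuous, centered and Gaussian, with $Z_0=0$ and stationary increments. Its law is ergodic under $\theta_\gamma$ for every $\gamma>0$.

\medskip\noindent Ergodicity means that the spectral measure has no atom. It follows from assumption $\mathbf{(H_1)}$ of \cite{CP}. Let $\F_t$ be generated by all the increments of $Z$ on $(-\infty,t]$, and put
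\[
\sS(t)=\E\sup_{[0,t]}|Z|,\qquad \sfp(t)=\|\E[Z_t|\F_0]\|_2 .
\]
For $\lambda>0$ define
\[
\xi^\lambda_t=\E\Big[\lambda\int_0^\infty e^{-\lambda s}(Z_{t+s}-Z_t)\,ds\,\Big|\,\F_t\Big],\qquad G(\lambda)=\lambda\|\xi_0^\lambda\|_2 .
\]
We call $G(\lambda)$ the \emph{predictable speed} of $Z$ at frequency $\lambda$. Clearly
\begin{equation}\label{Gbound}
G(\lambda)\le\lambda^2\int_0^\infty e^{-\lambda s}\sfp(s)\,ds,\qquad \sfp(s)\le\|Z_s\|_2\le C(1+s).
\end{equation}
For Brownian motion $G=0$. For fractional Brownian motion (fBm) of index $H$, whose coordinates we take independent, scaling gives $G(\lambda)=G(1)\lambda^{1-H}$.

\medskip\noindent$\mathbf{(A_2)}$ The drift $b$ is continuous. For every dyadic $r=2^k\ge r_0$ there are $g(r)>0$ and $\lambda(r)\ge g(r)/r$ such that
\[
\la x,b(x)\ra\le-g(r)|x|,\qquad|b^\perp(x)|\le r\lambda(r)\qquad\text{for }r/4\le|x|\le4r .
\]
Moreover, with $T(r)=r/g(r)$, the quantity
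\[
\eta(r)=\frac{\sS(T(r))}{r}+\frac{G(\lambda(r))}{g(r)}
\quad\text{satisfies}\quad
\eta(r)^2\log\Big(\log r+\frac1{T(r)}\Big)\xrightarrow[r\to\infty]{}0 .
\]

Let $B(r)=\sup_{|x|\le4r}|b(x)|$. Choose radii $R_\gamma$, tending to infinity as $\gamma\to0$, such that
\begin{equation}\label{step}
12\gamma B(r)^2\le r\,g(r)\quad\text{for all dyadic }r\in[r_0,R_\gamma].
\end{equation}
Such radii always exist. We take $R_\gamma$ finite, with one exception. If $b$ satisfies \eqref{lyap} and has linear growth, then \eqref{step} holds for all $r$ with $g(r)=cr$ and $\gamma$ small, and we allow $R_\gamma=\infty$. Let $\Pi$ be the projection on the closed ball of radius $R_\gamma$. With $\Delta_n=Z_{n\gamma}-Z_{(n-1)\gamma}$, the scheme is
\begin{equation}\label{scheme}
X_{(n+1)\gamma}=\Pi\big(X_{n\gamma}+\gamma b(X_{n\gamma})+\Delta_{n+1}\big),\qquad X_t=X_{n\gamma}\ \text{ on }[n\gamma,(n+1)\gamma).
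\end{equation}
For $R_\gamma=\infty$ this is the scheme of \cite{CP}.

\begin{definition}
A solution $X$ of \eqref{sde} or \eqref{scheme} is \emph{adapted} if, for every $t\ge0$, $(X_s)_{s\le t}$ and $Z$ are conditionally independent given $\F_t$. It is \emph{stationary} if the law of $(X_{t+\cdot},\theta_tZ)$ does not depend on $t$, where $t\in\R_+$ for \eqref{sde} and $t\in\gamma\N$ for \eqref{scheme}.
\end{definition}

Let $\mathcal U_\gamma$ be the set of laws of adapted stationary solutions of \eqref{scheme} on the Skorokhod space $\mathbb D(\R_+,\R^d)$. If $\bar X$ solves \eqref{scheme} from a deterministic point, its occupation measures are
\[
\mathcal P^{(n,\gamma)}=\frac1n\sum_{k=0}^{n-1}\delta_{\bar X_{k\gamma+\cdot}} .
\]

\begin{theorem}\label{main}
Assume $\mathbf{(A_1)}$, $\mathbf{(A_2)}$ and \eqref{step}.
\begin{enumerate}
\item For each small enough $\gamma$, the sequence $(\mathcal P^{(n,\gamma)})_{n\ge1}$ is almost surely tight, and all its weak limits belong to $\mathcal U_\gamma$.
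\item If $\gamma_n\to0$ and $\mu_n\in\mathcal U_{\gamma_n}$, then $(\mu_n)$ is tight. Each of its weak limits is the law of a continuous adapted stationary solution of \eqref{sde}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume $\mathbf{(A_1)}$ and let $b$ be continuous. Then $\mathbf{(A_2)}$ holds in each of the following cases.
\begin{enumerate}
\item[(i)] \eqref{lyap} holds and $b^\perp(x)=O(|x|^m)$ with $m<2$.
\item[(ii)] \eqref{lyap} holds, $\|Z_t\|_2=O(t^H)$ as $t\to0$ for some $H\in(0,1)$, and $b^\perp(x)=O(|x|^m)$ with $m<\frac{2-H}{1-H}$.
\item[(iii)] \eqref{lyap} holds and $\sfp(t)=O(t)$. No growth condition is needed.
\item[(iv)] $Z$ is an fBm, $\la x,b(x)\ra\le-\alpha|x|^{1+a}$ for large $|x|$ with $a>1-1/H$, and $b^\perp(x)=O(|x|^m)$ with $m<1+\frac a{1-H}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i)--(iii) take $g(r)=cr$, so that $T$ is constant. For $\lambda\ge1$, \eqref{Gbound} bounds $G(\lambda)$ by $C\lambda$, $C\lambda^{1-H}$ and $C$ respectively. In (i) and (ii) take $\lambda(r)=Cr^{(m-1)_+}$. In (iv) take $g(r)=cr^a$ and $\lambda(r)=C(r^{m-1}+r^{a-1})$, which gives $\eta(r)\le C(r^{H(1-a)-1}+r^{(m-1)(1-H)-a})$. In every case $\eta(r)$ is bounded by a negative power of $r$.
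\end{proof}

Case (i) already contains Theorem 1 of \cite{CP}, whose assumptions $\mathbf{(H_1)}$ and $\mathbf{(H_3)}$ are no longer needed. In (iv), $a>1-1/H$ is the confinement condition observed numerically in dimension one in \cite{GCM}. Our concern is the bound on $m$, and the next result shows that it is exact.

\begin{theorem}\label{sharp}
Let $Z$ be a planar fBm with $H\neq1/2$, let $a>1-1/H$, and put $m=1+\frac a{1-H}$. There is a smooth drift on $\R^2$ with
\[
\la x,b(x)\ra=-|x|^{1+a},\qquad|b(x)|\le C|x|^m\qquad\text{for large }|x|,
\]
such that every adapted maximal solution of \eqref{sde} tends to infinity, in finite or infinite time, with positive probability. In particular \eqref{sde} has no adapted stationary solution. For $a\ge0$ the same is true in every dimension $d\ge2$, with $\la x,b(x)\ra\le\beta-\alpha|x|^{1+a}$.
\end{theorem}

Thus, under \eqref{lyap} and for $d\ge2$, the admissible exponents for an fBm with $H\ne1/2$ are exactly $m<(2-H)/(1-H)$. This threshold tends to $3$ as $H\to1/2$, although there is none at $H=1/2$. It tends to $2$ as $H\to0$, so the exponent $2$ in (i) is the best one valid for all noises.

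The condition $\sfp(t)=O(t)$ in (iii) says that $Z$ is an $(\F_t)$-quasimartingale (see \cite{Str} for the relation with Gaussian semimartingales). It is necessary in the following sense.

\begin{theorem}\label{quasi}
Let $Z$ be $\R^k$-valued and satisfy $\mathbf{(A_1)}$. Consider the solutions of $dX_t=b(X_t)dt+(dZ_t,0)$ in $\R^d$, $d\ge k$, where $X_0$ is deterministic, $|X_0|\le1$, and $b$ is Lipschitz with $\la x,b(x)\ra\le1-|x|^2$. The family of all the variables $|X_t|$ so obtained, as $t$, $d$, $X_0$ and $b$ vary, is tight if and only if $\sfp(t)=O(t)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} does not contain the existence results of \cite{Hai,PR}, where a two-point condition allows any polynomial growth. Theorem \ref{sharp} shows that this condition cannot be weakened to \eqref{lyap}. We do not decide the case of the critical exponent with a small constant, where $\mathbf{(A_2)}$ loses a logarithmic factor. The counterexamples of Theorem \ref{quasi} use arbitrarily large dimensions. Uniqueness of the stationary solution is not studied here.
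\end{remark}

\section{Tightness of $(\mathcal P^{(n,\gamma)})_{n\ge1}$ and identification of its weak limits}\label{s:fixed}

We prove the first part of Theorem \ref{main}. The argument for adaptedness is a variant of the martingale argument of \cite[Section 6]{CP}.

Let $\Lambda_n$ be the empirical measure of the pairs $(\bar X_{k\gamma},\theta_{k\gamma}Z)$, $0\le k<n$, on $\R^d\times\mathcal C(\R,\R^d)$. By ergodicity its second marginal converges almost surely to the law of $Z$. Its first marginal is tight when $R_\gamma<\infty$. When $R_\gamma=\infty$ and $\gamma$ is small, \eqref{lyap} and linear growth give $|x+\gamma b(x)|\le\varrho|x|+C$ with $\varrho<1$. Then $|\bar X_{n\gamma}|\le C+\sum_{j\le n}\varrho^{n-j}|\Delta_j|$, and the Ces\`aro means of the right-hand side are almost surely bounded.

Hence $(\Lambda_n)$ is almost surely tight. So is $(\mathcal P^{(n,\gamma)})$, which is its image under the continuous solution map. Every limit $\Lambda$ of $(\Lambda_n)$ is invariant under the continuous map $(x,z)\mapsto(\Pi(x+\gamma b(x)+z_\gamma),\theta_\gamma z)$, so it defines a stationary solution.

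Let $f$ be a bounded continuous function of $(x,z|_{\R_-})$, let $\Psi$ be a bounded continuous function of $z|_{[-l,l]}$, and write $\E[\Psi(Z)|\F_0]=\widehat\Psi(Z)$. The variables
\[
f(\bar X_{k\gamma},\theta_{k\gamma}Z)\,(\Psi-\widehat\Psi)(\theta_{k\gamma}Z)
\]
are bounded, $\F_{k\gamma+l}$-measurable and centered given $\F_{k\gamma}$. Along each residue class modulo $\lceil l/\gamma\rceil$ they are martingale differences, so $\Lambda_n(f(\Psi-\widehat\Psi))\to0$ almost surely. Approximate $\widehat\Psi$ in $L^1(\PP)$ by bounded continuous functions and apply the ergodic theorem to the errors. This gives, almost surely, $\Lambda(f(\Psi-\widehat\Psi))=0$ for all limits $\Lambda$. Countably many pairs $(f,\Psi)$ suffice to conclude that, under $\Lambda$, $X_0$ and $Z$ are conditionally independent given $\F_0$. Since $(X_s)_{s\le t}$ is a function of $X_0$ and of the noise before $t$, the solution is adapted. \qed

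\section{Convergence when $\gamma\to0$}\label{s:zero}

The point is a bound on the stationary schemes that is uniform in $\gamma$. We work on one dyadic shell at a time, and decompose the noise at the frequency attached to that shell.

\begin{lemma}\label{kurtz}
The process $\xi=\xi^\lambda$ has a continuous version, and
\[
M_t=Z_t+\xi_t-\xi_0-\lambda\int_0^t\xi_s\,ds
\]
is an $(\F_t)$-Brownian motion with a possibly degenerate covariance matrix.
\end{lemma}

\begin{proof}
Put $\zeta_t=\lambda\int_0^\infty e^{-\lambda s}(Z_{t+s}-Z_t)ds$. Differentiation gives $Z_t+\zeta_t-\zeta_0=\lambda\int_0^t\zeta_sds$, and therefore $\E[M_t-M_s|\F_s]=0$. All these processes are jointly Gaussian, so $M_t-M_s$ is independent of $\F_s$. The increments of $M$ are stationary, so $M$ is a Brownian motion. The defining identity then provides a continuous version of $\xi$.
\end{proof}

\begin{lemma}\label{shell}
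Let $r\in[r_0,R_\gamma]$ be dyadic, let $n_*=\lceil8T(r)/\gamma\rceil$, and let $X$ be an adapted solution of \eqref{scheme}. Outside an event of probability at most $q(r):=C\exp(-c/\eta(r)^2)$,
\[
|X_0|\le2r\quad\Longrightarrow\quad\max_{n\le n_*}|X_{n\gamma}|\le4r\ \text{ and }\ |X_{n_*\gamma}|\le r .
\]
The constants $C,c$ depend only on $d$.
\end{lemma}

\begin{proof}
We drop the argument $r$ from $g,\lambda,T,B,\eta$ and write $G=G(\lambda)$. Since $B\ge g$, \eqref{step} gives $\gamma B\le r/12$ and $\gamma\le T/12$. Hence $T':=n_*\gamma\le9T$. Put
\[
U_n=X_{n\gamma}+\xi_{n\gamma},\qquad \mu_n=M_{(n+1)\gamma}-M_{n\gamma},\qquad A_n=\lambda\int_{n\gamma}^{(n+1)\gamma}\xi_sds .
\]
Let $e_n=U_n/|U_n|$, with $e_n=0$ if $U_n=0$, and let $\mathcal N_n=\sum_{j<n}\la e_j,\mu_j\ra$. Finally set
\[
\Xi=\sup_{[0,T']}|\xi|+\lambda\int_0^{T'}|\xi_s|ds+\lambda\gamma\sum_{n<n_*}|\xi_{n\gamma}|+\Big(\sum_{n<n_*}|\mu_n|^2\Big)^{1/2}+\max_{n\le n_*}|\mathcal N_n| .
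\]

\noindent\textbf{Step 1: $\PP(\Xi>r/100)\le q(r)$.}
As $\lambda\ge1/T$, we have $\|\xi_0\|_2\le GT\le\eta r$. Also $\sS(T')\le9\,\sS(T)\le9\eta r$. The definition of $M$ then gives first $\|M_{T'}\|_2\le C\eta r$ and next $\E\sup_{[0,T']}|\xi|\le C\eta r$. So the first four terms of $\Xi$ are seminorms of a Gaussian process with means at most $C\eta r$, and Gaussian concentration \cite{Led} applies to them. Since $X$ is adapted, $\mu_n$ is independent of $\sigma(X_0)\vee\F_{n\gamma}$. Thus $\mathcal N$ is a martingale with conditionally Gaussian increments and total variance at most $\|M_{T'}\|_2^2$. The exponential maximal inequality bounds the last term.

\medskip\noindent\textbf{Step 2: the implication holds when $\Xi\le r/100$.}
Put $D_n=\gamma b(X_{n\gamma})+\mu_n+A_n$. Then $U_n+D_n=U_{n+1}+p$, where $p=0$ unless the projection acts. If it acts, $p$ is a positive multiple of $X_{(n+1)\gamma}$ and $|X_{(n+1)\gamma}|=R_\gamma\ge|\xi_{(n+1)\gamma}|$, so that $\la U_{n+1},p\ra\ge0$. In both cases $|U_{n+1}|\le|U_n+D_n|$.

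Suppose that $r/2\le|U_n|\le3r$, and write $x=X_{n\gamma}$. Then $r/4\le|x|\le4r$, $\la e_n,x/|x|\ra\ge1/2$ and $\la U_n,b^\perp(x)\ra=\la\xi_{n\gamma},b^\perp(x)\ra$. Therefore
\[
\la e_n,b(x)\ra\le-g/2+2\lambda|\xi_{n\gamma}| .
\]
Moreover $|U_n+D_n|\le|U_n|+\la e_n,D_n\ra+|D_n|^2/r$, and $3\gamma^2B^2/r\le\gamma g/4$ by \eqref{step}. Summing, if $r/2\le|U_n|\le3r$ for all $i\le n<j$, we get
\begin{equation}\label{run}
|U_j|-|U_i|\le-\tfrac14(j-i)\gamma g+2\Xi+3\Xi^2/r\le-\tfrac14(j-i)\gamma g+3\Xi .
\end{equation}
If instead $|U_n|<r/2$, then $|U_{n+1}|\le7r/12+\Xi$.

Since $|U_0|\le2r+\Xi$, induction shows that $|U_n|\le2r+4\Xi<3r$ for all $n\le n_*$. If $|U_n|\ge r/2$ for all $n<n_*$, then \eqref{run} gives $|U_{n_*}|\le4\Xi$. Otherwise, apply \eqref{run} after the last $n<n_*$ with $|U_n|<r/2$, which gives $|U_{n_*}|\le7r/12+4\Xi$. The lemma follows because $|X_{n\gamma}-U_n|\le\Xi$.
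\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
By $\mathbf{(A_2)}$, $q(r)\le C(\log r+1/T(r))^{-2}$ for large $r$. Hence $\sum_kq(2^k)<\infty$ and $q(r)/T(r)\to0$. Let $X$ be an adapted stationary solution of \eqref{scheme}. Lemma \ref{shell} and stationarity give
\[
\PP(|X_0|>r)\le\PP(|X_0|>2r)+q(r)
\]
for dyadic $r\in[r_0,R_\gamma]$, and the left-hand side vanishes for $r\ge R_\gamma$. Thus $\PP(|X_0|>r)\le\sum_{j\ge0}q(2^jr)$. Applying the lemma on consecutive time intervals, we obtain for $r\le R_\gamma$
\[
\PP\Big(\sup_{[0,t]}|X|>4r\Big)\le\sum_{j\ge1}q(2^jr)+\Big(1+\frac t{T(r)}\Big)q(r).
\]
The right-hand side does not depend on $\gamma$ and tends to $0$ as $r\to\infty$.

On the event $\sup_{[0,t]}|X|\le4r<R_\gamma$ the projection does not act before $t$. With $\underline s=\gamma\lfloor s/\gamma\rfloor$, we then have
\[
X_s=X_0+\int_0^{\underline s}b(X_u)du+Z_{\underline s},\qquad s\le t,
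\]
and the integrand is bounded by $B(r)$. So the pairs $(X,Z)$ are tight as $\gamma\to0$, and their limits are continuous and solve \eqref{sde}. Invariance under the shifts by $\underline t$ gives stationarity in the limit. For bounded continuous functions $f$ of the past of $(X,Z)$ at time $t$ and $\Psi$ of $Z$, we have $\E[f(\Psi-\E[\Psi|\F_t])]=0$. This identity passes to the limit by the $L^1$ approximation of Section \ref{s:fixed}, since the law of $Z$ is fixed. Hence the limit is adapted.
\end{proof}

\section{Optimality of the growth exponent}\label{s:sharp}

We prove Theorem \ref{sharp}. The drift keeps the solution in a narrow angular trap near the positive horizontal axis. A rare vertical push of the noise releases it. It then makes one turn, and spends most of that turn where the expected continuation of the push points outwards.

Integrals of Lipschitz functions against a continuous path are defined by integration by parts. We write $e(\vartheta)=(\cos\vartheta,\sin\vartheta)$ and $e^\perp(\vartheta)=(-\sin\vartheta,\cos\vartheta)$.

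\subsection{Construction of the drift}

Let $\Theta:\R\to\R$ be smooth, with $\Theta'>0$, $\Theta(0)=0$ and $\Theta(t+1)=\Theta(t)+2\pi$. Put $\omega=\Theta'\circ\Theta^{-1}$. For $u>0$ define
\begin{gather*}
J(t)=\int_t^{t+1}\la e(\Theta(s-t))-e(0),dZ_s\ra,\\
A^-_u(t)=\frac{Z^2_t-Z^2_{t-u}}{1+u},\qquad A^+_u(t)=\frac{Z^2_{t+1+u}-Z^2_{t+1}}{1+u},
\end{gather*}
where superscripts denote coordinates. The variance $u^{2H}/(1+u)^2$ of $A_u^\pm$ attains its maximum $v^2$ only at $u_*=H/(1-H)$. Let $K(s)=H((s+u_*)^{2H-1}-s^{2H-1})$. The covariances of $J(t)$ with $(1+u_*)A^-_{u_*}(t)$ and with $(1+u_*)A^+_{u_*}(t)$ are
\[
\int_0^1K(s)\sin\Theta(s)\,ds\qquad\text{and}\qquad\int_0^1K(1-s)\sin\Theta(s)\,ds .
\]
The function $K$ is integrable on $(0,1)$ and has the sign of $2H-1\neq0$. We fix $\Theta$ such that $\sin\Theta$ is close in measure to this sign. Then
\begin{equation}\label{poscov}
\mathrm{Cov}\big(J(t),A^\pm_{u_*}(t)\big)>0 .
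\end{equation}

The drift depends on a large number $h$, on $h'\in[h,h+1]$ and on a small $\kappa>0$, all chosen below. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ exactly on $[0,h']$, and equal to $0$ outside $[-1,h'+1]$. Put
\[
\tau(r)=(\kappa r^{-a})^{1/(1-H)},\qquad\ell(r)=\tau(r)^H,\qquad\eps(r)=\ell(r)/r .
\]
Then $r^a\tau/\ell=\kappa$ and $r/\tau=Cr^m$. Since $a>1-1/H$, $\eps(r)$ is a constant times a negative power of $r$, and $m>a$. For large $r$ and $\vartheta\in(-\pi,\pi]$, set
\begin{gather*}
b(re(\vartheta))=-r^ae(\vartheta)+\frac r{\tau(r)}\,\Omega(\vartheta,\eps(r))\,e^\perp(\vartheta),\\
\Omega(\vartheta,\eps)=\big(1-\chi(\vartheta/\eps)\big)\,\omega(\vartheta)-\eps h\,\chi(\vartheta/\eps).
\end{gather*}
Extend $b$ smoothly to the plane. It satisfies the bounds of Theorem \ref{sharp}.

\subsection{The motion at a large radius}

Fix an integer $N$. Given a reference radius $\rho$, write $\tau,\ell,\eps$ for the values of these functions at $\rho$. Measuring time in units of $\tau$ and space in units of $\ell$ preserves the law of the noise, and turns \eqref{sde} into
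\[
dx=b_\rho(x)dt+dz\quad\text{on }[0,N],\qquad b_\rho(x)=(\tau/\ell)\,b(\ell x),\quad z_0=0 .
\]
We call $(\rho,x(0),z)$ \emph{$\delta$-admissible} if $\rho\ge1/\delta$, $\big|\eps|x(0)|-1\big|\le\delta$ and $\eps\|z\|_\infty\le\delta$. For small $\delta$, admissible data satisfy
\begin{equation}\label{crude}
\sup_{t\le N}\big||x(t)|-|x(0)|\big|\le C_0(1+\|z\|_\infty),
\end{equation}
with $C_0$ independent of $\delta$. Indeed, put $u=x-z$. While $\eps|u|\in[1/2,2]$, the radial part of $b_\rho(x)$ is $O(1)$, its tangential part is $O(1/\eps)$, and the angle between $u$ and $x$ is $O(\eps\|z\|_\infty)$. So the derivative of $|u|$ is $O(1+\|z\|_\infty)$, and $\eps|u|$ stays in that interval.

\begin{lemma}\label{limit}
Let $(\rho_n,x_n(0),z_n)$ be $\delta_n$-admissible, with $\delta_n\to0$ and $z_n\to z$ uniformly. Put $w(t)=z^2_t-ht$. Along a subsequence,
\[
|x_n(N)|-|x_n(0)|\longrightarrow-\kappa N+\int_0^N\la e(\psi),dz\ra,
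\]
where $\psi$ is Lipschitz, nondecreasing, and has the following properties.
\begin{enumerate}
\item[(a)] The set $\{\psi\notin2\pi\mathbb Z\}$ is the trace on $[0,N]$ of disjoint intervals $(t_i,t_i+1)$, called \emph{loops}. On the $i$-th loop, $\psi=\Theta(\cdot-t_i)$ modulo $2\pi$.
\item[(b)] If $\psi$ is constant on $[s,t]$, then $w(t)-w(s)\le h'$.
\item[(c)] If $[s,t]$ is the interval between two consecutive loops, then $w(t')-w(s')=h'$ for some $s\le s'<t'\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eps=\eps(\rho_n)$. All error terms below are uniform on $[0,N]$. By \eqref{crude}, $\eps|x_n|\to1$. Let $\varphi_n$ and $\psi_n$ be continuous arguments of $x_n$ and $u_n=x_n-z_n$, with $\psi_n(0)\in[0,2\pi]$ and $\varphi_n-\psi_n\to0$. With $\Omega_n=\Omega(\varphi_n,\eps(\ell|x_n|))$, extended periodically in the angle, we have
\begin{align*}
b_{\rho_n}(x_n)&=-(\kappa+o(1))\,e(\varphi_n)+(1+o(1))\,\eps^{-1}\Omega_n\,e^\perp(\varphi_n),\\
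\varphi_n-\psi_n&=\eps\la z,e^\perp(\varphi_n)\ra+o(\eps).
\end{align*}
Projecting $u_n'=b_{\rho_n}(x_n)$ on $e^\perp(\psi_n)$ and on $e(\psi_n)$ gives
\[
\psi_n'=(1+o(1))\,\Omega_n+O(\eps^2),\qquad|u_n|'=-\kappa-\psi_n'\la z,e^\perp(\psi_n)\ra+o(1).
\]
The $\psi_n$ are uniformly Lipschitz. Extract a subsequence along which $\psi_n\to\psi$ uniformly and $\psi_n'\to\psi'$ weakly. Since $|x_n(N)|=|u_n(N)|+\la z_N,e(\psi_n(N))\ra+o(1)$, the stated limit follows. As $\Omega_n\ge-C\eps$, the function $\psi$ is nondecreasing. Away from $2\pi\mathbb Z$ it solves $\psi'=\omega(\psi)$, which proves (a).

For (b) and (c), subtract a multiple of $2\pi$ so that $\psi=0$ on $[s,t]$, and work on a small neighborhood of this interval. Put $y_n=\varphi_n/\eps$ and $k_n(t)=\psi_n(t)/\eps+ht$. Then $y_n-k_n$ converges uniformly to a continuous function, which equals $w$ on $[s,t]$. For each fixed small $\nu>0$, the form of $\Omega$ gives
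\begin{equation}\label{kprime}
\begin{gathered}
k_n'\ge-o(1)\ \text{ always},\qquad k_n'=o(1)\ \text{ if }y_n\in[\nu,h'-\nu],\\
k_n'\ge c_\nu/\eps\ \text{ if }y_n\notin(-\nu,h'+\nu).
\end{gathered}
\end{equation}

Let $\sigma\in(s,t)$, and suppose that $y_n(\sigma)\ge h'+2\nu$ for infinitely many $n$. For such large $n$, the last bound in \eqref{kprime} and the uniform continuity of $w$ prevent $y_n$ from returning to $h'+\nu$ on $[\sigma,t]$. Then $\psi_n'\ge c_\nu/2$ on $[\sigma,t]$, which contradicts $\psi=0$. Thus $\limsup y_n(\sigma)\le h'$. The same argument backwards in time gives $\liminf y_n(\sigma)\ge0$. With the first bound in \eqref{kprime}, we get $w(\sigma')-w(\sigma)\le h'$ for $s<\sigma<\sigma'<t$, and (b) follows by continuity.

In the setting of (c), $y_n\to-\infty$ just before $s$ and $y_n\to+\infty$ just after $t$. So $y_n$ crosses $[\nu,h'-\nu]$ upwards during some time interval on which it stays in $[\nu,h'-\nu]$. The endpoints of this time interval accumulate in $[s,t]$. By the second bound in \eqref{kprime}, $w$ increases by $h'-2\nu$ between the limit points. Letting $\nu\to0$ proves (c).
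\end{proof}

\subsection{The mean radial gain}

For a continuous path $z$ on $[0,N]$, let $\Gamma_\delta(z)$ be the minimum of $1/\delta$ and of
\[
\inf\big\{|x(N)|-|x(0)|+\|z-z'\|_\infty/\delta\big\}.
\]
The infimum is over all $\delta$-admissible $(\rho,x(0),z')$, with $x$ driven by $z'$. The function $\Gamma_\delta$ is $1/\delta$-Lipschitz and increases to a limit $\Gamma_0$ as $\delta\downarrow0$. By \eqref{crude}, $\Gamma_\delta(z)\ge-C_0(1+\|z\|_\infty)$ for small $\delta$.

\begin{prop}\label{gain}
One can choose $h,h',N,\kappa$, and then an arbitrarily small $\delta$, so that $\E\,\Gamma_\delta(Z)>0$.
\end{prop}

\begin{proof}
By monotone convergence it is enough to obtain $\E\,\Gamma_0(Z)>0$. Put $N=\lceil\exp(h^2/v^2)\rceil$ and $w(t)=Z^2_t-ht$. The differences between a local maximum value and a local minimum value of $w$ are among the values of countably many random variables, namely differences of extrema over rational intervals. Each of these has countably many atoms. We choose $h'\in[h,h+1]$ so that, almost surely, none of these differences equals $h'$.

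Suppose that $\Gamma_0(Z)<\infty$. By \eqref{crude}, almost minimizing paths $z'$ converge to $Z$ as $\delta\to0$. Lemma \ref{limit} therefore gives a function $\psi$ with properties (a)--(c) such that
\begin{equation}\label{G0}
\Gamma_0(Z)\ge-\kappa N+Z^1_N+\int_0^N\la e(\psi)-e(0),dZ\ra .
\end{equation}
A complete loop starting at $t_i$ contributes $J(t_i)$ to the integral. Let $O$ be the largest oscillation of $Z$ on a subinterval of $[0,N]$ of length one. Every loop, complete or not, contributes at least $-CO$.

\medskip\noindent\textbf{Step 1: most loops are profitable.}
Say that a time $t$ is \emph{preceded by a push} if $\sup_uA^-_u(t)\ge h$, and \emph{followed by a push} if $\sup_uA_u^+(t)\ge h$. We use the same words for the loop starting at $t$. Call $t$ \emph{bad} if both properties hold, or if one of them holds and $J(t)<c_0h$. Here $c_0$ is the constant of Lemma \ref{bad} in the Appendix. Let $n_b$ be the number of intervals $[j,j+1)$, $0\le j<N$, that contain a bad time. At most $n_b$ complete loops start at a bad time.

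Consider an interval $[s,t]$ between two loops, with $s',t'$ as in (c). If $s<s'$ and $t'<t$, then (b) shows that $s'$ is a local minimum and $t'$ a local maximum of $w$. Our choice of $h'$ excludes this. So $s'=s$ or $t'=t$: the first loop is followed by a push, or the second is preceded by one.

Call a complete loop \emph{free} if it is neither preceded nor followed by a push. Between two free loops there is a loop that is both. To see this, note that the predecessor of the later free loop is followed by a push. Take the first loop after the earlier free one that is followed by a push. Its own predecessor is not followed by a push, so it is also preceded by one. Hence there are at most $n_b+1$ free loops. All complete loops except at most $2n_b+1$ therefore satisfy $J(t_i)\ge c_0h$.

\medskip\noindent\textbf{Step 2: there are many loops.}
Let $n_p$ be the number of intervals $[ju_*,(j+1)u_*]\subset[0,N]$ on which $w$ increases by more than $h+1$. By (b) each of them meets a loop, and a loop meets a bounded number of them. So there are at least $cn_p-2$ complete loops. From \eqref{G0} we obtain
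\[
\Gamma_0(Z)\ge-\kappa N+Z_N^1+ch\,n_p-C(h+O)(n_b+1),
\]
where $c,C$ do not depend on $h$ or $\kappa$.

\medskip\noindent\textbf{Step 3: expectations.}
The Gaussian tail formula gives $\E n_p\ge N\exp(-h^2/(2v^2)-O(h))$, which tends to infinity with $h$. Lemma \ref{bad} gives $\E n_b=o(\E n_p)$. Since $\PP(O>x)\le CNe^{-cx^2}$, there is $C'$ independent of $h$ such that $\E(O-C'h)_+\le1/N$. As $n_b\le N$, this yields $\E[O(n_b+1)]\le C'h(\E n_b+1)+2$. Also $\E Z_N^1=0$. For large $h$, $\E\,\Gamma_0(Z)+\kappa N$ is thus bounded below by a positive number independent of $\kappa$. It remains to take $\kappa$ small.
\end{proof}

\subsection{Escape to infinity}

Fix the parameters as in Proposition \ref{gain}, and put $2c_*=\E\,\Gamma_\delta(Z)$.

\begin{prop}\label{escape}
There is an almost surely finite $R(Z)$, depending only on $Z|_{\R_+}$, such that every maximal solution with $|X_0|\ge R(Z)$ tends to infinity.
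\end{prop}

\begin{proof}
The covariance of two increments of $Z$ taken within $[iN,(i+1)N]$ and $[jN,(j+1)N]$ is $O((1+|i-j|)^{2H-2})$. Hence $\sum_{j<n}\Gamma_\delta(\theta_{jN}Z)$ is Lipschitz in the Cameron--Martin directions, with constant $Cn^{\max(H,1/2)}$. Gaussian concentration gives
\begin{equation}\label{conc}
\PP\Big(\sum_{j<n}\Gamma_\delta(\theta_{jN}Z)<c_*n\Big)\le\exp\big(-cn^{\min(1,2-2H)}\big).
\end{equation}

Let $\rho_k=(1+\delta/4)^k$, let $\tau_k,\ell_k,\eps_k$ be the corresponding scales, and let $n_k=\lceil\eps_k^{-1/4}\rceil$, which grows like a power of $\rho_k$. Cut $\R_+$ into blocks of length $N\tau_k$, and denote by $z^{k,j}$ the rescaled noise in the $j$-th block. Fix $D>0$. By \eqref{conc} and the Borel--Cantelli lemma, almost surely, for all large $k$ and all $j\le\rho_k^D$,
\begin{equation}\label{good}
\|z^{k,j}\|_\infty\le n_k^{1/2},\qquad\sum_{i=j}^{j+n_k-1}\Gamma_\delta(z^{k,i})\ge c_*n_k .
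\end{equation}

Suppose that $|X_t|\in[\rho_k,\rho_{k+1})$ with $k$ large. Follow the solution to the end of the current block and then through $n_k$ further blocks, and call this a \emph{run}. Assume that all these blocks have indices at most $\rho_k^D$. By \eqref{crude} and induction on the blocks, the radius varies during the run by at most $C\ell_kn_k^{3/2}=o(\rho_k)$, and the data of every block are $\delta$-admissible. By \eqref{good}, the run increases the radius by at least
\[
\ell_k\big(c_*n_k-Cn_k^{1/2}\big)\ge c_*\ell_kn_k/2 .
\]
Its duration is at most $2n_kN\tau_k$, hence at most $C\rho_k^{-a}$ times this increase.

Start at time $0$ from a large enough radius and perform successive runs. A run at level $k$ begins before time $C\int_1^{2\rho_k}r^{-a}dr$. Its block indices are thus at most $\rho_k^D$, provided that $D$ was chosen large in terms of $a$ and $H$. So the induction continues. Each level contains finitely many runs, and $|X|\to\infty$.
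\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $X$ be an adapted maximal solution. We may assume that it almost surely does not explode on $[0,1]$. Choose $L$ such that, with positive probability, $\sup_{[0,1]}|X|$, the oscillation of $Z$ on $[0,1]$ and $R(\theta_1Z)$ are all at most $L$. Choose $s\in(0,1)$ with $s\sup_{|x|\le8L}|b(x)|\le L$. Let $\zeta$ be a smooth path that vanishes before $1-s$, moves monotonically along a line to a point of norm $4L$ at time $1$, and is constant afterwards.

On the event above, the solution driven by $Z+\zeta$ stays in the ball of radius $7L$ until time $1$, when its norm is at least $L$. The noise increments after time $1$ are unchanged, so this solution tends to infinity by Proposition \ref{escape}. In the Mandelbrot--Van Ness representation, adding $\zeta$ amounts to a Cameron--Martin shift of the underlying Brownian motion at positive times. The derivative of this shift is a multiple of the fractional derivative of order $H-1/2$ of $\zeta'$ (see \cite[Lemma 4.2]{Hai}); it is bounded and $O(t^{-H-1/2})$, hence square integrable. Since $X_0$ is adapted, the laws of $(X_0,Z+\zeta)$ and $(X_0,Z)$ are equivalent. So $X$ itself tends to infinity with positive probability, which a stationary process cannot do.

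For $d>2$ and $a\ge0$, use this drift on the first two coordinates and $-x'(1+|x'|^2)^{(a-1)/2}$ on the vector $x'$ of the remaining ones. The required bounds hold, and the argument applies to the first two coordinates.
\end{proof}

\section{Bounds without a growth condition}\label{s:quasi}

We prove Theorem \ref{quasi}. Suppose first that $\sfp(t)=O(t)$. For $\lambda\ge1$, $G(\lambda)$ and $\|M_1\|_2$ are then bounded, and $\|\xi_0^\lambda\|_2\to0$ as $\lambda\to\infty$. Apply It\^o's formula to $|X+(\xi^\lambda,0)|^2$, take expectations and let $\lambda\to\infty$. Since $b$ is Lipschitz, the term $\E\la(\xi^\lambda,0),b(X)\ra$ disappears, and
\[
\E|X_t|^2-\E|X_s|^2\le\int_s^t\big(C-\E|X_u|^2\big)du,
\]
with $C$ depending only on $Z$. This gives tightness.

Conversely, suppose that $\sfp(t)/t$ is unbounded. The function $\sfp$ is continuous and subadditive, so $K_n=n\,\sfp(1/n)\to\infty$. Fix $R>0$. Below, $c$ and $p_0$ are positive constants independent of $R$.

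\medskip\noindent\textbf{Step 1: a profitable integrand.}
Write $Z_{(j+1)/n}-Z_{j/n}=p_j+m_j$, where $p_j$ is the conditional expectation given $\F_{j/n}$. Put $v_n=n\E|m_0|^2$. The $m_j$ are orthogonal, so summing $l$ of these identities gives
\[
\sqrt{lv_n/n}\le\|Z_{l/n}\|_2+lK_n/n .
\]
Taking $l/n$ close to an arbitrarily small constant shows that $\sqrt{v_n}=o(K_n)$. By the Paley--Zygmund inequality, $\sum_{j<n}|p_j|\ge cK_n$ with probability at least $3p_0$.

Let $h_t=Rp_j/(K_n|p_j|)$ on $[j/n,(j+1)/n)$, $0\le j<n$, and let $I_t=\int_0^t\la h,dZ\ra$. The contribution of the $m_j$ to $I$ tends to $0$ uniformly in probability by Doob's inequality. So does that of the last incomplete increment. The contribution of the $p_j$ is nondecreasing. For large $n$, we thus have $|h|\le1/8$, and with probability greater than $2p_0$,
\begin{equation}\label{profit}
\min_{[0,1]}I>-1/8,\qquad I_1>cR .
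\end{equation}

Each $p_j$ is an $L^2$ limit of linear combinations of variables $\int\la\phi,dZ\ra$, with $\phi$ smooth and compactly supported in $(-\infty,j/n)$. By approximation we can keep these properties with an integrand of the form
\[
h_t=\sum_j\chi_j(t)f_j(Y_1,\dots,Y_q),\qquad Y_i=\int\la\phi_i,dZ\ra .
\]
Here $\chi_j$ is smooth and supported in $(j/n,(j+1)/n)$. The function $f_j$ is smooth and depends only on those $Y_i$ for which $\phi_i$ vanishes after $j/n$. Translate time so that all the $\phi_i$ are supported in $(0,\infty)$. The interval $[0,1]$ becomes some $[L,L+1]$. Put $F(t,Y)=e^{-2(t-L)}h_t$.

\medskip\noindent\textbf{Step 2: a drift that realizes it.}
Use coordinates $x=(y,s,\mu,\varsigma)\in\R^k\times\R\times\R^q\times\R$. For parameters $\Lambda\ge1$ and $\kappa>0$, write $t=s/\kappa$ and $V=y-F(t,\mu/\kappa)$. Define
\[
b_y=\partial_tF(t,\mu/\kappa)-\Lambda V,\qquad b_s=\kappa,\qquad b_{\mu_i}=\kappa\la\Lambda\phi_i(t)-\phi_i'(t),V\ra .
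\]
On $\{\varsigma>0\}$, define the last component by the requirement $\la x,b(x)\ra=1-|x|^2$. Start from $(0,0,0,1)$.

The coordinates on which $f_j$ depends do not move while $\chi_j\neq0$. Hence $dV=-\Lambda Vdt+dZ$ with $V_0=0$, and $\mu_i=\kappa Y_i$ once the support of $\phi_i$ has been passed. Since $Z$ is continuous, we can take $\Lambda$ large and then $\kappa$ small so that $|(y,s,\mu)|\le1/2$ on $[0,L+1]$ with probability greater than $1-p_0/2$. As long as $\varsigma>0$,
\[
d|X|^2=2(1-|X|^2)dt+2\la F,dZ\ra+d|V|^2+2\Lambda|V|^2dt .
\]
Because $\Lambda\ge1$, the terms in $V$ make a nonnegative contribution to the solution of this linear equation. Therefore
\[
|X_t|^2\ge1+2e^{-2(t-L)}I_t,
\]
with $I_t=0$ for $t\le L$. By \eqref{profit}, with probability greater than $3p_0/2$, we have $\varsigma\ge1/2$ on $[0,L+1]$ and $|X_{L+1}|^2\ge cR$.

With probability at least $p_0$, the path moreover stays in a fixed compact subset of $\{\varsigma>0\}$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on this set and compactly supported in $\{\varsigma>0\}$. The drift $\chi b-(1-\chi)x$ is Lipschitz, satisfies the required inequality, and gives $\PP(|X_{L+1}|^2\ge cR)\ge p_0$. As $R$ is arbitrary, the family is not tight. \qed

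\section{Appendix}

We use the notation of Section \ref{s:sharp}. The following lemma says that bad times are exponentially rarer than pushes.

\begin{lemma}\label{bad}
There are $c_0,c_1>0$ such that, for large $h$, the interval $[0,1]$ contains a bad time with probability at most $\exp(-(1+c_1)h^2/(2v^2))$.
\end{lemma}

\begin{proof}
Set $A_0^\pm=A_\infty^\pm=0$. Since $Z_u=o(|u|)$ at infinity, the processes $A^\pm_u(t)$ are continuous on the compact set $\{0\le t\le1,\ 0\le u\le\infty\}$. Their variance equals $v^2$ only at $u=u_*$. By \eqref{poscov} and compactness, there is $c_2>0$ such that, for a small fixed $\nu>0$,
\[
\sup_u\mathrm{Var}\big(A_u^\pm(t)-\nu J(t)\big)\le v^2-c_2\nu .
\]
If $\sup_uA_u^\pm(t)\ge h$ and $J(t)<c_0h$, then $\sup_u(A_u^\pm(t)-\nu J(t))\ge(1-\nu c_0)h$. Choose $c_0$ so small that $(1-\nu c_0)^2/(v^2-c_2\nu)>1/v^2$. The Borell--Tsirelson--Ibragimov--Sudakov inequality, applied to the supremum over $(t,u)$, gives the required bound for this type of bad time.

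If $t$ is both preceded and followed by a push, then $\sup_{u,u'}(A_u^-(t)+A^+_{u'}(t))\ge2h$. The variables $A^-_{u_*}(t)$ and $A^+_{u_*}(t)$ are not proportional, so the largest variance of this sum is strictly less than $4v^2$. The same inequality completes the proof.
\end{proof}

\end{document}
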